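# Variation of GIT and the Cohomology of Hyperkähler Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proudfoot, for torus actions on smooth varieties, and Fisher, for linear actions of compact groups, conjectured that the cohomology of a hyperkähler quotient is detected by the associated compact Kähler quotients, taken in all chambers at once. We prove Proudfoot's conjecture under a condition on the fixed-point set, and we show that for circle actions on projective varieties this condition is also necessary. The condition holds for every flag variety with its maximal torus, and it yields Fisher's conjecture for hyperpolygon spaces of every rank. We then prove a nonabelian version for every quiver without loops, reduced at a generic coadjoint orbit. This determines the cohomology rings of these varieties and shows that they are level. Finally, we show that both conjectures are false in general. Fisher's fails for every connected acyclic wild quiver with at least three vertices.

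## 1 Introduction

### 1.1 Hyperkähler Analogues

Let a compact connected group $G$ act unitarily on a vector space $A$. For a generic central level $\alpha$ we have a Kähler quotient $\mathfrak X_\alpha=A/\!/_\alpha G$ and its hyperkähler analogue $\mathfrak M=T^*A/\!/\!/G$, with Kirwan maps
$$\kappa_\alpha:H^*(BG)\to H^*(\mathfrak X_\alpha),\qquad \kappa_{\rm HK}:H^*(BG)\to H^*(\mathfrak M).$$
All cohomology has rational coefficients. The topology of $\mathfrak X_\alpha$ changes when $\alpha$ crosses a wall, while that of $\mathfrak M$ does not. A relation in $H^*(\mathfrak M)$ therefore holds on every $\mathfrak X_\alpha$. Our subject is the converse.

For Nakajima quiver varieties, $\kappa_{\rm HK}$ is surjective [MN] and the Betti numbers are known [H]. The kernel has algebraic descriptions, through equivariant abelianization [HP] and through Coulomb branches [O]. The conjectures below ask for a geometric description, in terms of integrals over compact Kähler quotients.

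### 1.2 Two Conjectures

Let $T$ be a compact torus whose complexification acts on a smooth variety $X$. Assume that $X$ is projective over an affine variety and has no nonconstant invariant functions. For any $T$-space $Z$, write $Z^{\rm lf}$ for the set of points with finite stabilizer.

Let $\mu_c$ be the complex moment map of $T^*X$, let $\xi$ be generic, and put $\mathfrak M(X)=\mu_c^{-1}(\xi)/T_{\mathbf C}$. The projection $\mu_c^{-1}(\xi)\to X^{\rm lf}$ is an affine bundle [P, §1], so
$$H^*(\mathfrak M(X))\cong H_T^*(X^{\rm lf}).\tag{1.1}$$
The GIT quotients $\mathfrak X_i$ of $X$ without strictly semistable points are open subsets of $X^{\rm lf}/T_{\mathbf C}$.

**Conjecture 1.1** (Proudfoot [P, Conjecture 2.1]). *The restriction $H^*(\mathfrak M(X))\to\bigoplus_iH^*(\mathfrak X_i)$ is injective.*

For a linear action, consider all invariant subspaces $V\subset T^*A$ on which the complex moment map vanishes and the real moment map is proper. The *VGIT ideal* is the intersection of the kernels of $H^*(BG)\to H^*(V/\!/_\alpha G)$, over all such $V$ and all generic $\alpha$. The *VGIT ring* is the quotient by this ideal.

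**Conjecture 1.2** (Fisher [F, Conjecture 4.3.6]). *If the moment map of $A$ is proper, then $\ker\kappa_{\rm HK}$ is the VGIT ideal.*

These statements were known for hypertoric varieties [P, Theorem 2.8] and for hyperpolygon spaces of rank two [Ko]. Fisher checked rank three with at most six sides by computer [F, §4.4].

A finite-dimensional graded ring is *level* if every nonzero homogeneous element divides a nonzero element of top degree. Conjecture 1.1 implies that $H^*(\mathfrak M(X))$ is level [P, Remark 2.4], which is a substitute for Poincaré duality.

### 1.3 Summary of Results

In Section 2 we apply Morse theory to $X^{\rm lf}$. Theorem 2.3 reduces the vanishing of a class on $\mathfrak M(X)$ to a local condition at each fixed component.

In Section 3 we recover these local conditions from the Kähler quotients. Theorem 3.4 proves Conjecture 1.1 whenever $H^*(X)$ surjects onto the cohomology of each moment map level of $X^T$. Theorem 3.6 proves the converse for circle actions on projective varieties, and a quadric fourfold gives a counterexample.

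In Section 4 we turn to nonabelian groups. Theorem 4.4 shows that the hyperkähler quotient of any loop-free quiver at a generic coadjoint orbit is detected by the Kähler quotients at all generic levels in the dual of a Cartan subalgebra. It also presents the cohomology ring. The theorem covers every star-shaped quiver with a complete arm. Corollary 4.5 includes Conjecture 1.2 for hyperpolygon spaces of all ranks.

In Section 5 we show that central levels behave differently. Theorem 5.2 disproves Conjecture 1.2, and Example 5.3 shows that even levelness can fail.

We do not obtain a necessary and sufficient condition for tori of higher rank, and our nonabelian results are confined to quivers.

## 2 Morse Theory on the Locally Free Locus

### 2.1 Polarized Varieties

**Definition 2.1.** A *polarized $T$-variety* is a smooth, connected, closed, invariant subvariety $X\subset V\times\mathbf P(V')$, where $V,V'$ are unitary representations and the weights of $V$ lie in an open half-space.

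Such a variety satisfies the hypotheses of Conjecture 1.1. Every smooth projective variety with an equivariant ample line bundle gives an example. We give $X$ the induced Kähler metric $g$ and moment map $\mu:X\to\mathfrak t^*$.

The *walls* are the finitely many affine subspaces $\mu(x)+\operatorname{stab}(x)^\perp$ with $x\notin X^{\rm lf}$. We call $\alpha$ *generic* if it lies on no wall. The reductions $X/\!/_\alpha T$ at generic levels are compact orbifolds, and they occur among the GIT quotients $\mathfrak X_i$.

Fix $\eta\in\mathfrak t$ such that $\mu^\eta=\langle\mu,\eta\rangle$ is proper and bounded below, with critical set $X^T$. We also require $\eta$ to separate the points of the finite set $\mu(X^T)$. The normal bundle of a component $F\subset X^T$ splits as $N_F=N_F^+\oplus N_F^-$, according to the signs of the weights on $\eta$. The Morse index of $F$ is $\lambda_F=\operatorname{rk}_{\mathbf R}N_F^-$.

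### 2.2 Vector Bundles

For an equivariant complex vector bundle $E\to B$, let $e(E)$ be its equivariant Euler class, and set
$$I(E)=\ker\big(H_T^*(B)\to H_T^*(E^{\rm lf})\big).$$
When $B$ is a point, this is the ideal of relations of a hypertoric variety. It is generated by the products $\prod_{\chi\notin L}\chi$ of weights of $E$, counted with multiplicity, where $L$ runs over the proper subspaces of $\mathfrak t^*$ spanned by weights [F, §2.4].

**Lemma 2.2.** *Let $B$ be a connected $T$-manifold whose stabilizers all have the same identity component $S$.*

1. *The map $H_T^*(B)\to H_T^*(E^{\rm lf})$ is surjective.*
2. *Suppose $E=E'\oplus E''$, where $S$ fixes no nonzero vector of $E''$. Then $b\in I(E')$ if and only if $b\,e(E'')\in I(E)$.*

*Proof.* We use induction on the rank of $E$. If $S$ acts trivially on $E$, then $E^{\rm lf}$ is either $E$ or empty, and there is nothing to prove.

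Otherwise write $E=E'\oplus E_\chi$, where $S$ acts on $E_\chi\ne0$ by a nontrivial character $\chi$. Let $B'$ be the complement of the zero section in $E_\chi$. Its stabilizers have identity component $(\ker\chi)^\circ$. By the Atiyah–Bott lemma [AB, §13], $e(E_\chi)$ is not a zero divisor, so $H_T^*(B)\to H_T^*(B')$ is surjective.

The set $\Omega=E^{\rm lf}\setminus(E')^{\rm lf}$ is the locally free locus of the pullback of $E'$ to $B'$. By induction, $H_T^*(B)\to H_T^*(\Omega)$ is surjective. Hence the Thom–Gysin sequence breaks into short exact sequences
$$0\to H_T^{*-2\operatorname{rk}E_\chi}\big((E')^{\rm lf}\big)\to H_T^*(E^{\rm lf})\to H_T^*(\Omega)\to0.$$
The first map sends the restriction of $b\in H_T^*(B)$ to the restriction of $b\,e(E_\chi)$. Its injectivity gives (2) for $E''=E_\chi$, and the general case follows one weight at a time. Part (1) for $E'$, together with the sequence, gives part (1) for $E$. ∎

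### 2.3 The Kernel of the Kirwan Map

**Theorem 2.3.** *Let $X$ be a polarized $T$-variety. The map $H_T^*(X)\to H^*(\mathfrak M(X))$ is surjective, with kernel*
$$\{a\ :\ a|_F\in I(N_F)\text{ for every component }F\subset X^T\}.$$
*Moreover,*
$$P_t(\mathfrak M(X))=\sum_Ft^{\lambda_F}P_t^T\big((N_F^+)^{\rm lf}\big).\tag{2.1}$$

*Proof.* Order the fixed components by increasing value of $\mu^\eta$. Let $X_j$ be the union of the first $j$ stable manifolds of the downward gradient flow, which is open in $X$.

Let $F$ be the $j$th component and $i:S_F\hookrightarrow X_j$ its stable manifold. This is a closed submanifold, equivariantly diffeomorphic to $N_F^+$, whose normal bundle restricts to $N_F^-$ on $F$. By the Atiyah–Bott lemma, $H_T^*(X_j)\to H_T^*(X_{j-1})$ is surjective.

Assume inductively that $H_T^*(X_{j-1})\to H_T^*(X_{j-1}^{\rm lf})$ is surjective. Then we obtain short exact sequences
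$$0\to H_T^{*-\lambda_F}(S_F^{\rm lf})\xrightarrow{\,i_*\,}H_T^*(X_j^{\rm lf})\to H_T^*(X_{j-1}^{\rm lf})\to0.\tag{2.2}$$
By Lemma 2.2(1), the left-hand term is a quotient of $H_T^*(S_F)=H_T^*(F)$. Thus $H_T^*(X_j)\to H_T^*(X_j^{\rm lf})$ is surjective. In view of (1.1), this proves surjectivity and (2.1).

A class that vanishes on $X^{\rm lf}$ satisfies the local conditions, as we see by restricting to tubular neighbourhoods.

Conversely, let $a$ satisfy the local conditions, and suppose that it vanishes on $X_{j-1}^{\rm lf}$. By (2.2), there is $b\in H_T^*(F)$ such that $a-i_*b$ vanishes on $X_j^{\rm lf}$. Since $X_j$ contains a tubular neighbourhood of $F$,
$$a|_F-b\,e(N_F^-)\in I(N_F).$$
Hence $b\,e(N_F^-)\in I(N_F)$, and Lemma 2.2(2) gives $b\in I(N_F^+)$. Therefore $i_*b$ vanishes on $X_j^{\rm lf}$, and so does $a$. Induction on $j$ completes the proof. ∎

**Remark 2.4.** For a vector space, the locally free locus was studied by De Concini, Procesi and Vergne [DPV], and the sequence in Lemma 2.2 is matroid deletion and contraction. For Grassmannians, surjectivity and a recursion for the Betti numbers are due to Fisher and Rayan [FR].

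## 3 Variation of GIT for Torus Actions

Throughout this section, $T$ has positive dimension.

### 3.1 Isolating a Fixed Component

Decompose $N_F=\bigoplus_\chi N_\chi$ by weights, and define a proper map
$$\nu_F:N_F\to\mathfrak t^*,\qquad \nu_F(v)=\sum_\chi\chi(\eta)\,|v_\chi|^2\,\chi.$$
Call $\beta\in\mathfrak t^*$ *generic* if it lies in no proper subspace spanned by weights of any $N_F$. For such $\beta$, the quotient
$$Z_F(\beta)=\nu_F^{-1}(\beta)/T$$
is a compact oriented orbifold, and it is empty unless $\beta(\eta)>0$.

If we conjugate the complex structure of $N_F^-$ and rescale the metric on each weight bundle, then $\nu_F$ becomes the fibrewise moment map. The new weights lie in an open half-space. Thus $Z_F(\beta)\to F$ is a bundle of projective toric orbifolds.

The next formula is a form of the linearization theorem of Guillemin, Ginzburg and Karshon [GGK, Chapters 4–5]. We include a proof by Witten's deformation. Integrals are taken in the orbifold sense.

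**Proposition 3.1.** *For generic $\alpha$ and $c\in H_T^*(X)$,*
$$\int_{X/\!/_\alpha T}c=\sum_F\int_{Z_F(\alpha-\mu(F))}c|_F.$$

*Proof.* Write $v_\zeta$ for the fundamental vector field of $\zeta\in\mathfrak t$. Define $\phi:X\to\mathfrak t^*$ by $\langle\phi,\zeta\rangle=g(v_\eta,v_\zeta)$, and put $\mu_s=\mu+s\phi$ for $s\ge0$.

Since $\phi(x)\in\operatorname{stab}(x)^\perp$ and $\alpha$ lies on no wall, we have $\mu_s^{-1}(\alpha)\subset X^{\rm lf}$. On this level set,
$$\mu^\eta+s|v_\eta|^2=\alpha(\eta).\tag{3.1}$$
All these level sets therefore lie in one compact subset of $X$. For $s$ in a closed bounded interval, their union is a compact subset of $X^{\rm lf}$. Consequently the zero locus of $\mu_s-\alpha$ defines a homology class of the oriented orbifold $X^{\rm lf}/T$ which is independent of $s$.

By (3.1), this zero locus lies within distance $O(s^{-1/2})$ of $X^T$. In the coordinates $x=\exp(s^{-1/2}v)$, with $v\in N_F$, the map $\mu_s$ converges to $\mu(F)+\nu_F(v)$ in $C^1$ on compact sets. As $\alpha-\mu(F)$ is a regular value of $\nu_F$, the zero locus for large $s$ is isotopic to $\bigsqcup_FZ_F(\alpha-\mu(F))$. ∎

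**Lemma 3.2.** *Suppose that $\int_{X/\!/_\alpha T}c=0$ for every generic $\alpha$. Then for each $\lambda\in\mu(X^T)$, the function*
$$\Theta_\lambda(\beta)=\sum_{\mu(F)=\lambda}\int_{Z_F(\beta)}c|_F$$
*vanishes at every generic $\beta$.*

*Proof.* Each $\Theta_\lambda$ is locally constant and invariant under positive scaling. If the assertion fails, choose $\lambda$ with $\Theta_\lambda\not\equiv0$ and $\lambda(\eta)$ minimal. Choose $\beta$ with $\Theta_\lambda(\beta)\ne0$.

After perturbing $\beta$, we may take $\alpha=\lambda+\varepsilon\beta$ generic with $\varepsilon>0$ small. In Proposition 3.1, the levels $\lambda'$ with $\lambda'(\eta)<\lambda(\eta)$ contribute zero by minimality. Those with $\lambda'(\eta)>\lambda(\eta)$ contribute zero because $(\alpha-\lambda')(\eta)<0$. Hence $\Theta_\lambda(\beta)=0$, a contradiction. ∎

### 3.2 Separating Polarizations

**Definition 3.3.** A polarization is *separating* if the restriction
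$$H^*(X)\to H^*\big(X^T\cap\mu^{-1}(\lambda)\big)$$
is surjective for every $\lambda\in\mathfrak t^*$.

When $X^T$ is finite, this says exactly that $\mu$ is injective on $X^T$.

**Theorem 3.4.** *Suppose that $X$ has a separating polarization. Then a class in $H^*(\mathfrak M(X))$ which vanishes on $X/\!/_\alpha T$ for every generic $\alpha$ is zero. In particular, Conjecture 1.1 holds for $X$, and $H^*(\mathfrak M(X))$ is level.*

*Proof.* By Theorem 2.3, the class lifts to $a\in H_T^*(X)$, and we must show that $a|_F\in I(N_F)$ for every $F$.

The hypothesis in degree zero says that distinct fixed components have distinct moment images. Since $H_T^*(X)\to H^*(X)$ is surjective, the hypothesis and the graded Nakayama lemma also show that $H_T^*(X)\to H_T^*(F)$ is surjective. Applying Lemma 3.2 to all multiples of $a$, we obtain
$$\int_{Z_F(\beta)}a|_F\cdot b=0\qquad\text{for all }b\in H_T^*(F).$$

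The cohomology of the toric fibre of $Z_F(\beta)\to F$ is generated by $H^*(BT)$. By Leray–Hirsch, $H_T^*(F)\to H^*(Z_F(\beta))$ is surjective. Poincaré duality now shows that $a|_F$ vanishes on $Z_F(\beta)$.

It remains to show that
$$H_T^*(N_F^{\rm lf})\to\bigoplus_\beta H^*(Z_F(\beta))\tag{3.2}$$
is injective, where we take one $\beta$ in each chamber. By Leray–Hirsch, both sides are free $H^*(F)$-modules. The reduction of (3.2) modulo $H^{>0}(F)$ is the corresponding map for one fibre of $N_F$.

With the modified complex structure, this fibre is a representation whose weights lie in an open half-space. Proudfoot proved Conjecture 1.1 for such representations [P, Theorem 2.8], so the reduction is injective. A map of finite free modules over a local ring whose reduction is injective is split injective. Hence (3.2) is injective. ∎

**Corollary 3.5.** *Conjecture 1.1 holds for the maximal torus of a semisimple group acting on any of its flag varieties, or diagonally on any product of them.*

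*Proof.* The fixed points of a flag variety are isolated, and an ample line bundle has distinct weights at them. On a product, give the factors generic positive integer multiples of their polarizations. ∎

### 3.3 Circle Actions

**Theorem 3.6.** *Let $T=S^1$ act nontrivially on a smooth connected projective variety $X$, with a linearized ample line bundle. Then Conjecture 1.1 holds for $X$ if and only if some polarization is separating.*

*Proof.* One implication is Theorem 3.4. For the other, note that the differences $\mu(F)-\mu(F')$ depend linearly on the line bundle. We can therefore choose a polarization for which $\mu(F)=\mu(F')$ only when this equality holds for every polarization. Suppose that it fails to be separating at the level $\lambda$.

Remove tubular neighbourhoods of the fixed components and divide by $T$. We obtain a compact oriented orbifold $\Omega$ with $H^*(\Omega)=H^*(\mathfrak M(X))$. Its boundary components are $P_F=S(N_F)/T$, and
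$$H^*(P_F)=H_T^*(F)/(e(N_F)).$$
Let $P_\lambda$ be the union of the $P_F$ with $\mu(F)=\lambda$.

Every multiple of $e(N_F)$ extends, by pushforward, to a class on $X$ which vanishes on the other fixed components. Thus surjectivity of $H_T^*(X)\to H^*(P_\lambda)$ would imply the separating condition at $\lambda$. By Theorem 2.3, it follows that $H^*(\Omega)\to H^*(P_\lambda)$ is not surjective.

Choose $0\ne w\in H^*(P_\lambda)$ orthogonal to the image, and extend it by zero to $\partial\Omega$. By Lefschetz duality, the image of $H^*(\Omega)$ in $H^*(\partial\Omega)$ is its own orthogonal complement. Hence $w$ is the restriction of a nonzero class $a\in H^*(\Omega)$.

Now take any polarization, with moment map $\mu'$, and any generic $\alpha$. The reduced space is homologous in $\Omega$ to $\pm\sum_{\mu'(F)<\alpha}P_F$. This sum contains either all of $P_\lambda$ or none of it. Therefore $ab$ integrates to zero on the reduced space for every $b\in H^*(\Omega)$. Kirwan surjectivity [Ki] and Poincaré duality show that $a$ vanishes there. Thus $a$ vanishes on every $\mathfrak X_i$. ∎

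**Example 3.7.** Let $X\subset\mathbf P^5$ be the quadric $x_0x_1=x_2^2+\dots+x_5^2$, with weights $(1,-1,0,0,0,0)$. One fixed component is a quadric surface, whose second Betti number exceeds that of $X$. So Conjecture 1.1 is false.

We can also see this numerically. Both GIT quotients are $\mathbf P^3$, whereas (2.1) gives
$$P_t(\mathfrak M(X))=1+2t^2+3t^4+2t^6.$$

## 4 Quivers with Flags

Let $\mathcal Q$ be a connected quiver without loops, and let $\mathbf d$ be a dimension vector with positive entries, at least one of which is $1$. Put $G=\prod_iU(d_i)/S^1$. Let $\mathfrak M$ be the hyperkähler quotient of $T^*\mathrm{Rep}(\mathcal Q,\mathbf d)$ at a generic central level.

The variety $\mathfrak M$ is smooth. The kernel of $\kappa_{\rm HK}$ depends neither on the orientation nor on the generic real and complex levels [N1, §4], [B]. The map $\kappa_{\rm HK}$ is surjective [MN].

### 4.1 Iterated Residues

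Choose a vertex $\infty$ of dimension one. Then $G\cong\prod_{i\ne\infty}U(d_i)$, and $\mathfrak M$ becomes a Nakajima variety $\mathfrak M(\mathbf v,\mathbf w)$. We regard $H^*(BG)$ as a ring of symmetric polynomials in Chern roots $z_1,\dots,z_n$.

Let $\Delta$ be the product of the positive roots of $G$, and let $e$ be the product of the weights of $\mathrm{Rep}(\mathcal Q,\mathbf d)$. For an ordering $\sigma$ of the variables, let $\mathrm{Res}_\sigma$ denote the iterated residue at infinity, taken in that order.

We recall two facts about Hecke correspondences, for Nakajima's stability condition.

First, the variety $\mathfrak P_k$ of pairs $V^1\subset V^2$ of stable representations of dimensions $\mathbf v-\mathbf e_k$ and $\mathbf v$ is smooth and Lagrangian in the product of the two quiver varieties [N2, Theorem 5.7]. With $\mathcal S=V_k^2/V_k^1$, put
$$E_{k,r}(m)=p_{1*}\big(c_1(\mathcal S)^r\,p_2^*m\big).$$

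Second, a class in $H^*(\mathfrak M(\mathbf v,\mathbf w))$ is zero if it is killed by every composite of operators $E_{k,r}$ with target $H^*(\mathfrak M(0,\mathbf w))=\mathbf Q$. This is the dual of Nakajima's cyclicity theorem [N3, Propositions 12.3.2 and 13.3.1]. It is proved in the homological form that we need in [HMSW, §2].

The next proposition translates that theorem into residues.

**Proposition 4.1.** *A class $f\in H^*(BG)$ lies in $\ker\kappa_{\rm HK}$ if and only if*
$$\mathrm{Res}_\sigma\frac{f\,h\,\Delta^2}{e}=0$$
*for every ordering $\sigma$ and every $h\in\mathbf Q[z_1,\dots,z_n]$.*

*Proof.* On $\mathfrak M(\mathbf v-\mathbf e_k,\mathbf w)$, consider the tautological complex
$$V_k\xrightarrow{\ a\ }U_k\xrightarrow{\ b\ }V_k,\qquad U_k=W_k\oplus\bigoplus_{j\sim k}V_j,$$
with one summand $V_j$ for each edge at $k$. Stability makes $a$ injective on fibres.

A family of extensions $V^2\supset V^1$ is the same as a line subbundle $\mathcal S\subset\operatorname{coker}a$ killed by $b$. Thus $\mathfrak P_k$ is the zero scheme of a section of $\mathcal S^*\otimes V_k$ on $\mathbf P(\operatorname{coker}a)$. Being Lagrangian, it has the expected dimension, so its class is the Euler class of this bundle.

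Write $c(E;z)=\prod_x(z-x)$, where $x$ runs over the Chern roots of $E$. The projective bundle formula gives
$$E_{k,r}\,\kappa_{\rm HK}(f)=\pm\,\kappa_{\rm HK}\left(\operatorname*{Res}_{z=\infty}\ z^rf\,\frac{c(V_k;z)^2}{c(U_k;z)}\right),$$
where $z$ is the additional Chern root at $k$.

Up to sign, the numerator and denominator of the fraction consist of the factors of $\Delta^2$ and $e$ that involve $z$. Iterating, we find that the composites of the $E_{k,r}$ take $\kappa_{\rm HK}(f)$ to the stated residues, with $h$ an arbitrary monomial. ∎

### 4.2 Reduction in Stages

**Definition 4.2.** We call $(\mathcal Q,\mathbf d)$ *flagged* if there is a nonempty set $C$ of vertices with the following properties.

1. Every component of $\mathcal Q\setminus C$ is a chain $j_1-\dots-j_l$ with simple edges, called a *tail*. Only $j_1$ is joined to $C$, by at most one edge to each vertex, and
$$\sum_{i\in C,\ i\sim j_1}d_i>d_{j_1}>\dots>d_{j_l}.$$
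2. Every $i\in C$ with $d_i>1$ has a chosen *complete tail*, joined to $i$ alone, with dimensions $d_i-1,\dots,2,1$.

No condition is placed on the edges within $C$.

**Example 4.3.** There are three basic families.

1. Any loop-free quiver with any dimension vector becomes flagged when complete tails are attached. The resulting varieties are its reductions at generic coadjoint orbits, which were used in [HLR] to prove the positivity of Kac polynomials.
2. A generalized star quiver in the sense of [F, §5.1] is flagged as soon as one arm is complete. Here $C$ is the central vertex.
3. The hyperpolygon quiver with dimension vector $(r,1,\dots,1)$ and $n>r$ outer vertices is flagged. Here $C$ is the set of outer vertices, and the centre is a tail.

Orient the tails towards $C$, and orient the edges within $C$ acyclically. Put $H=\prod_{i\in C}U(d_i)/S^1$. Let $T\subset H$ be the diagonal torus, and let $\varpi$ be the product of the positive roots of $H$.

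At the tail vertices, choose integral real levels of the sign which forces the arrows to be injective. The Kähler quotient by the groups at these vertices is
$$X=Y\times H/T,\qquad Y=\mathrm{Rep}(\mathcal Q|_C)\times\prod\mathrm{Fl}.$$
The factor $H/T$ comes from the chosen complete tails, and each other tail contributes a partial flag variety. We obtain a surjection
$$H^*(BG)\to H_H^*(X)=H_T^*(Y),\qquad f\mapsto\bar f.$$

Both $X$ and $Y$ are polarized $T$-varieties. Their fixed points are the tuples of coordinate flags, so they are isolated. A fixed point of $Y$ is determined by the weights of the determinants of the tautological bundles. For a generic choice of levels on the tails, the polarization of $Y$ is therefore separating. We fix such a choice.

Let $\mu_r$ be the moment map of $H$ on $Y$. For $\alpha\in\mathfrak t^*$ off the walls of $Y$ and off the root hyperplanes, define the compact orbifold
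$$\mathfrak X_\alpha=\mu_r^{-1}(\alpha)/T.$$
For $\alpha$ in one Weyl chamber, these are Kähler quiver varieties of $\mathcal Q$. The others are their Weyl translates. When nonempty, they have half the dimension of $\mathfrak M$.

We also need the quiver $\mathcal Q'$ obtained by splitting each $i\in C$ into $d_i$ vertices of dimension one, each inheriting all the arrows at $i$. It has the same representation space as $\mathcal Q$. Its group $G'\subset G$ is the preimage of $T$. Write $\mathfrak M'$ and $\kappa'_{\rm HK}$ for its quiver variety and Kirwan map.

At complex level zero, hyperkähler reduction along a tail gives the cotangent bundle of its flag variety [N1, Theorem 7.3]. At a generic complex level, a complete tail gives instead a regular semisimple coadjoint orbit, fibred over the flag variety [CB]. Reduction in stages therefore gives
$$\mathfrak M'\cong\mathfrak M(X),\qquad \mathfrak M\cong\mu_c^{-1}(\xi)/T_{\mathbf C}.\tag{4.1}$$
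Here $\mu_c:T^*Y\to\mathfrak h_{\mathbf C}^*$ is the complex moment map, and $\xi\in\mathfrak t_{\mathbf C}^*$ is generic. In the second description, $\kappa_{\rm HK}(f)$ is the pullback of $\bar f$ along $\mu_c^{-1}(\xi)\to Y$.

No further stability condition appears in (4.1). Indeed, genericity of the complex level forces any subrepresentation, or its quotient, to be supported on the tails. The signs of the real levels on the tails then give stability.

### 4.3 The Cohomology Ring

**Theorem 4.4.** *Let $(\mathcal Q,\mathbf d)$ be flagged. For $f\in H^*(BG)$, the following are equivalent:*

- (a) *$\kappa_{\rm HK}(f)=0$;*
- (b) *$\bar f$ vanishes on $\mathfrak X_\alpha$ for every generic $\alpha\in\mathfrak t^*$;*
- (c) *$\varpi\,\bar f|_p\in I(T_pY)$ for every $p\in Y^T$.*

*In particular,*
$$H^*(\mathfrak M)\cong H_T^*(Y)\big/\{a\ :\ \varpi\,a|_p\in I(T_pY)\text{ for all }p\in Y^T\}.$$

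*Proof.* By Theorem 2.3, condition (c) says that $\varpi\bar f$ vanishes on $Y^{\rm lf}$.

**(b) ⇔ (c).** As in Martin's abelianization argument [M], the inclusion $i:\mathfrak X_\alpha\hookrightarrow Y/\!/_\alpha T$ is the zero locus of the root components of $\mu_r$. The zero locus is transverse, since the stabilizers along $\mu_r^{-1}(\alpha)$ are finite. Hence
$$i_*i^*\bar f=\pm\varpi\bar f.$$
If (b) holds, then $\varpi\bar f$ vanishes on every $Y/\!/_\alpha T$, and Theorem 3.4 gives (c).

If (c) holds, then $\int_{\mathfrak X_\alpha}\bar fb=0$ for all $b\in H_T^*(Y)$. Kirwan surjectivity, applied to the product of $Y$ with a coadjoint orbit, shows that these classes $b$ exhaust $H^*(\mathfrak X_\alpha)$. Poincaré duality gives (b).

**(a) ⇒ (c).** Identify $\mathfrak h_{\mathbf C}=\mathfrak n^-\oplus\mathfrak t_{\mathbf C}\oplus\mathfrak n$ with its dual. Let $L\subset T^*Y$ be the level set at $\xi$ of the complex moment map of $T$. Its subset
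$$Z=\mu_c^{-1}(\xi+\mathfrak n)$$
is the zero locus of the $\mathfrak n^-$-component of $\mu_c$.

Since $\xi$ is regular, $N=\exp\mathfrak n$ acts simply transitively on $\xi+\mathfrak n$. Therefore $Z\cong N\times\mu_c^{-1}(\xi)$, equivariantly for $T$. In particular the stabilizers along $Z$ are finite, so $Z$ is cut out transversally and has class $\pm\varpi$.

By (a) and (4.1), $\bar f$ vanishes on $Z$. Pushing forward, we find that $\varpi\bar f$ vanishes on $L$. As $L$ is an affine bundle over $Y^{\rm lf}$, this gives (c).

**(c) ⇒ (a).** Let $o\in H/T$ be the base point. At the fixed point $(p,o)\in X$, the class $f$ restricts to $\bar f|_p$, and the tangent space is $T_pY\oplus\mathfrak h/\mathfrak t$. By (c) and Lemma 2.2(2),
$$\varpi^2f|_{(p,o)}\in I(T_{(p,o)}X).$$
The class $\varpi^2f$ is Weyl invariant, and every fixed point of $X$ is a Weyl translate of some $(p,o)$. Theorem 2.3 and (4.1) now give $\kappa'_{\rm HK}(\varpi^2f)=0$.

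Let $\Delta'$ be the product of the positive roots of $G'$, so that $\Delta=\varpi\Delta'$. The groups $G$ and $G'$ have the same maximal torus, and we use the same vertex $\infty$ for both quivers. Proposition 4.1 for $\mathcal Q'$ gives
$$\mathrm{Res}_\sigma\frac{f\,h\,\Delta^2}{e}=\mathrm{Res}_\sigma\frac{(\varpi^2f)\,h\,(\Delta')^2}{e}=0$$
for all $\sigma$ and $h$. Proposition 4.1 for $\mathcal Q$ then gives (a). ∎

**Corollary 4.5.** *For every flagged quiver, the ring $H^*(\mathfrak M)$ is level. If $d_i=1$ for all $i\in C$, then Conjecture 1.2 holds. In particular, it holds for hyperpolygon spaces of every rank with any number of sides.*

*Proof.* A nonzero homogeneous class survives on some $\mathfrak X_\alpha$. By Kirwan surjectivity and Poincaré duality, it has a nonzero multiple in degree $\dim_{\mathbf R}\mathfrak X_\alpha$. By (b), this is the top degree of $H^*(\mathfrak M)$.

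If $d_i=1$ on $C$, then $H=T$, and every $\mathfrak X_\alpha$ is a Kähler quotient of $\mathrm{Rep}(\mathcal Q,\mathbf d)$ at a central level. The implication (b) ⇒ (a) shows that the VGIT ideal is contained in $\ker\kappa_{\rm HK}$. The opposite inclusion always holds. ∎

### 4.4 Examples

**Example 4.6.** In the first family of Example 4.3, $Y$ is the representation space $V$ of the original quiver. The theorem reads
$$H^*(\mathfrak M)\cong H^*(BT)\big/\big(I(V):\varpi\big).$$
Equivalently, the relations are the differential operators that annihilate all polynomial pieces of the volume function $\alpha\mapsto\operatorname{vol}\mathfrak X_\alpha$ on $\mathfrak t^*$.

**Example 4.7.** For hyperpolygons, $Y=\mathrm{Gr}(r,n)$. The weights at the coordinate subspace indexed by $S$ are $u_j-u_i$, with $i\in S$ and $j\notin S$. They are the edges of a complete bipartite graph. A class vanishes on $\mathfrak M$ exactly when, for every $S$, its restriction lies in the ideal generated by the products over the edge cuts of this graph.

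For $(r,n)=(3,5)$, three Schubert cells have weights spanning $\mathfrak t^*$. Formula (2.1) gives
$$(1+4t^2+7t^4)+t^2(1+3t^2)+t^4=1+5t^2+11t^4,$$
in agreement with [F, §3.3].

**Remark 4.8.** Letellier and Rodriguez Villegas [LR] have recently related the cohomology ring of a quiver variety of the complete star quiver to zonotopal algebras.

## 5 Wild Quivers

### 5.1 Counting Kähler Quotients

We return to central levels for an arbitrary $(\mathcal Q,\mathbf d)$ as at the start of Section 4. The *middle degree* is $\dim_{\mathbf C}\mathfrak M$.

**Lemma 5.1.** *If the VGIT ring is nonzero, it is level and its top degree is the middle degree. Its dimension in that degree is at most the number of orientations of $\mathcal Q$ times the number of chambers of the arrangement*
$$\{\mathbf e^\perp\ :\ 0<\mathbf e<\mathbf d\}\quad\text{in }\mathbf d^\perp.$$

*Proof.* An invariant subspace $V\subset T^*\mathrm{Rep}(\mathcal Q,\mathbf d)$ is isomorphic to the representation space of a subquiver of the double. If its moment map is proper, then $V$ has no nonconstant invariants, so this subquiver has no oriented cycle.

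Choose a total order on the vertices compatible with this subquiver. It defines an acyclic orientation of $\mathcal Q$ whose representation space $V'$ contains a copy of $V$. Since $V/\!/_\alpha G\subset V'/\!/_\alpha G$, the acyclic orientations already determine the VGIT ideal.

Each nonempty $V'/\!/_\alpha G$ is a connected projective manifold of half the dimension of $\mathfrak M$, with surjective Kirwan map. This gives levelness, and shows that each quotient contributes at most one dimension in the middle degree. By King's criterion [K], the quotient and its Kirwan map depend only on the orientation and on the chamber of $\alpha$. ∎

### 5.2 Failure of the Conjecture

**Theorem 5.2.** *Let $\mathcal Q$ be a connected acyclic quiver with at least three vertices, whose graph is neither Dynkin nor extended Dynkin. Then Conjecture 1.2 fails for $\mathrm{Rep}(\mathcal Q,\mathbf d)$ for infinitely many dimension vectors $\mathbf d$.*

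*Proof.* The graph contains an extended Dynkin subgraph $\Gamma$ that omits a vertex. If there is a multiple edge, take $\Gamma=\widetilde A_1$. Otherwise take a shortest cycle, or an extended Dynkin subtree if there is no cycle. In these last two cases $\Gamma$ is an induced subgraph, so the hypothesis forces it to omit a vertex.

Let $\delta$ be the minimal imaginary root of $\Gamma$, and let $\infty$ be an omitted vertex adjacent to $\Gamma$. Put $\mathbf d=n\delta+\mathbf e_\infty$, and discard the vertices of dimension zero. Then $\mathfrak M=\mathfrak M(n\delta,\mathbf w)$ with $\mathbf w\ne0$.

The arrangement in Lemma 5.1 has polynomially many hyperplanes, in a space of fixed dimension. Hence the middle degree part of the VGIT ring has dimension bounded by a polynomial in $n$.

On the other hand, the middle Betti number of $\mathfrak M$ is the weight multiplicity $\dim L(\Lambda_{\mathbf w})_{\Lambda_{\mathbf w}-n\delta}$, for the Kac–Moody algebra of the full subgraph on the vertices of $\Gamma$ [N2, Theorem 10.16]. We have
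$$L(\Lambda_{\mathbf w})=U(\mathfrak n^-)\Big/\sum_iU(\mathfrak n^-)f_i^{w_i+1},$$
and $\mathfrak n^-$ is defined by the Serre relations [Kac, Theorem 9.11 and Corollary 10.4]. Deleting edges strengthens these relations. The multiplicity is therefore at least the corresponding multiplicity for the affine algebra of $\Gamma$.

The affine module has positive level. A Heisenberg subalgebra generates a Fock space from its highest weight vector, so the multiplicity is at least the partition number $p(n)$.

Since $\kappa_{\rm HK}$ is surjective, its image has dimension at least $p(n)$ in the middle degree. For large $n$ this exceeds every polynomial bound. ∎

**Example 5.3.** Take the quiver $\infty\to0\rightrightarrows1$ with dimension vector $(1,8,8)$. For a suitable generic level, $\mathfrak M$ is the Hilbert scheme of eight points on $T^*\mathbf P^1$ [Ku]. The formula [GS]
$$\sum_nP_t\big(\mathrm{Hilb}^n(T^*\mathbf P^1)\big)z^n=\prod_{k\ge1}\frac1{(1-t^{2k-2}z^k)(1-t^{2k}z^k)}$$
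gives
$$b_2=2,\qquad b_{14}=p(0)+\dots+p(7)=45,\qquad b_{16}=p(8)=22.$$
In a level ring, multiplication would embed $H^{14}$ in $\operatorname{Hom}(H^2,H^{16})$, which has dimension $44$. Thus $H^*(\mathfrak M)$ is not level, and Lemma 5.1 makes this an explicit counterexample to Conjecture 1.2.

In particular, the conjecture cannot be repaired by adding further half-dimensional compact quotients with surjective Kirwan maps. Attaching complete tails to the same quiver restores levelness, by Corollary 4.5.
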